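\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\scal}[2]{\langle#1,#2\rangle}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{Vertex conditions for quantum graphs\\ as holonomic constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A particle in $\R^2$ is confined near a finite graph $\Gamma$ with straight edges by the potential $d_\Gamma^2/2\eps^2$, where $d_\Gamma$ is the distance from $\Gamma$. For every graph and every transverse mode we identify the limit dynamics, vertex conditions included, and prove convergence in norm with a rate. For excited modes on graphs with finite edges, a set of values of $\eps^{-1/2}$ of density zero has to be omitted, and an example shows that this cannot be avoided. For almost every graph the vertex conditions are Dirichlet in all modes. For two edges in the lowest mode there are infinitely many angles at which the vertex is transparent.
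\end{abstract}

\noindent\textbf{I. INTRODUCTION}
\medskip

An electron in a network of quantum wires, or a $\pi$-electron in a conjugated molecule, is held close to a graph by a steep potential. It is usually described by a Laplacian on that graph. Such an operator needs boundary conditions at the vertices, and these should be derived from the confining potential.

Dell'Antonio and Tenuta (2006) posed this problem for the Hamiltonian
\begin{equation}\label{ham}
\widehat H(\eps)=-\frac12\Delta+\frac1{2\eps^2}d_\Gamma^2\qquad\text{in }L^2(\R^2).
\end{equation}
They took an initial state in the $n$-th transverse mode of one edge. They proved that its components along the other modes tend to zero in the weak$^*$ sense, and that a subsequence of the $n$-th component has a weak$^*$ limit, which solves the free equation inside the edges. The vertex conditions and the convergence of the whole family were left open. For a graph with two edges they obtained Dirichlet conditions, after rounding the corner on a scale $\delta\gg\eps^{1/10}$. This is much larger than the width $\eps^{1/2}$ of the transverse states.

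Later work deals mostly with tubes with hard walls. Albeverio, Cacciapuoti and Finco (2007) and Cacciapuoti and Exner (2007) treated a bent strip which is thin compared with its radius of curvature, and found that a zero energy resonance can couple the edges. For general junctions, Molchanov and Vainberg (2007) described the scattering solutions outside a thin set of energies. Molchanov and Vainberg (2008) proved resolvent convergence at the lowest threshold, and Grieser (2008) obtained complete eigenvalue asymptotics below the second one. These works show that the vertex conditions at the lowest threshold are determined by the bounded solutions in the infinite junctions. See also Dell'Antonio and Costa (2010) for stars, and Richard and Tiedra de Aldecoa (2014) for embedded thresholds of a fixed waveguide.

Molchanov and Vainberg, and Grieser, point out that Dirichlet conditions are generic if the junction can be perturbed freely. In \eqref{ham} only the angles can be varied. Criteria which apply to particular junctions are given by Pankrashkin (2017) and Bakharev and Nazarov (2021); for a related Robin problem see Pankrashkin (2026). Chesnel and Nazarov (2025) study the critical angles at which a broken strip does not decouple. They observe such angles numerically and leave their existence open.

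In this paper we treat \eqref{ham} itself, without rounding the vertices and for all $n$. Two features separate this from the lowest threshold of a hard-wall network. The potential does not split into independent channels outside any compact set. Moreover, for $n\ge1$ a vertex converts part of the state into fast waves of the lower modes, and on finite edges these waves come back.

In section II we describe the solutions of the stationary problem near a vertex. In section III we define the limit Hamiltonian and prove that the dynamics converges in norm (theorem \ref{main}). The error is $O(\eps^{1/4})$ if $n=0$ or if all edges are infinite. In the remaining cases it is $O(\eps^{1/4})$ on average over $\eps^{-1/2}$, and tends to zero outside a set of density zero.

In section IV we prove that, for vertices of any degree and almost all angles, the conditions are Dirichlet in every mode (theorem \ref{generic}). Section V shows that neither exceptional set can be removed. There are infinitely many angles at which a corner does not reflect (theorem \ref{transparent}). There are also graphs on which, for $n=1$, the family studied by Dell'Antonio and Tenuta has no weak$^*$ limit (theorem \ref{nolimit}).

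The form of the vertex conditions, and the idea of gluing scattering solutions, come from Molchanov and Vainberg and from Grieser. Section II adapts the weighted spaces of Nazarov and Plamenevsky (1994) with the help of the estimates of Agmon (1982). To our knowledge the control of the returning waves at an excited threshold, the genericity in the angles for arbitrary degree, and the two theorems of section V have not been proved before, for soft or for hard confinement.

\bigskip
\noindent\textbf{II. SOLUTIONS NEAR A VERTEX}
\medskip

We fix $n\ge0$ and put $\lambda=2n+1$ and $k_m=\sqrt{2(n-m)}$ for $m<n$. Let $\phi_m$ be a real normalized eigenfunction of $-\partial_y^2+y^2$ with eigenvalue $2m+1$. Scalar products are antilinear in the first argument.

A \emph{star} is the union of $N\ge1$ rays from the origin, with polar angles $\theta_1,\dots,\theta_N$. Let $x_j$ be the Cartesian coordinate along the $j$-th ray and $y_j$ the orthogonal one, with either sign. We consider
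\[
L=-\Delta+V-\lambda,\qquad V=r^2w(\theta),
\]
where $w$ is Lipschitz, equals $\sin^2(\theta-\theta_j)$ near $\theta_j$, and is positive away from the $\theta_j$. The squared distance from the star has this form.

Let $\cone_j(\rho)=\{|\theta-\theta_j|<\rho\}$. We fix $\rho\le\pi/12$ such that the cones $\cone_j(4\rho)$ are disjoint and $V=y_j^2$ in them. Let $\tau$ be Lipschitz and homogeneous of degree one, with $r/2\le\tau\le r$ and $\tau=x_j$ in $\cone_j(3\rho)$. Let $\chi_j$ be a smooth cutoff with bounded derivatives, supported in $\cone_j(2\rho)\cap\{r>1\}$ and equal to $1$ in $\cone_j(\rho)\cap\{r>2\}$. We call $F$ the complement of the union of the latter sets, and put
\[
\norm u_F^2=\int_Fe^{2\tau}\big(|\nabla u|^2+(1+r^2)|u|^2\big).
\]
Finally $Q=\{u\in H^1(\R^2):V^{1/2}u\in L^2\}$, $Q_\sigma=e^{-\sigma\tau}Q$, and $Q'_\sigma$ is the dual of $Q_{-\sigma}$.

\begin{lem}\label{agmon}
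Let $B$ be a real symmetric matrix function with $0<c\le B\le C$. Let $-C\le W\le C(1+r^2)$, with $W\ge cr^2-C$ outside the cones $\cone_j(\rho/2)$. If $u\in H^1_{\rm loc}$ satisfies
\begin{equation}\label{div}
-\operatorname{div}(B\nabla u)+Wu=0,
\end{equation}
then, for $0\le\sigma\le1$,
\[
\norm{e^{-\sigma\tau}\nabla u}+\norm{e^{-\sigma\tau}|W|^{1/2}u}\le C'\norm{e^{-\sigma\tau}u},\qquad \norm u_F\le C'\norm{e^{-\tau}u}.
\]
The constant depends only on $c$, $C$, $\rho$ and the Lipschitz constant of $\tau$.
\end{lem}

\begin{proof}
Let $\varphi$ be Lipschitz with $e^\varphi u\in L^2$. Testing \eqref{div} with $e^{2\varphi}u$, times a cutoff which is then removed, gives
\[
\int e^{2\varphi}\Big(\frac c2|\nabla u|^2+(W-C_1|\nabla\varphi|^2)|u|^2\Big)\le0 .
\]
The choice $\varphi=-\sigma\tau$ gives the first estimate. For the second take $\varphi=\min(\varphi_0,R-\tau)$, where $\varphi_0$ is Lipschitz, equals $-\tau$ in the cones $\cone_j(\rho/2)$, and equals $\tau$ outside the cones $\cone_j(\rho)$. Outside the smaller cones and a fixed disc, the coefficient of $|u|^2$ is at least $c'(1+r^2)$. On these sets it is bounded below and $e^\varphi\le C_2e^{-\tau}$. Now let $R\to\infty$.
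\end{proof}

By a \emph{solution} we mean a function with $Lu=0$ and $e^{-\tau}u\in L^2$. By lemma \ref{agmon}, the solutions form the kernel of $L$ in $Q_{-1}$.

\begin{lem}\label{fredholm}
The operator $L:Q_1\to Q_1'$ is Fredholm. Every solution has a unique expansion
\begin{equation}\label{expansion}
u=\sum_j\chi_j\Big[(a_j+b_jx_j)\phi_n(y_j)+\sum_{m<n}\frac{c^+_{jm}e^{ik_mx_j}+c^-_{jm}e^{-ik_mx_j}}{\sqrt{2k_m}}\,\phi_m(y_j)\Big]+u^\circ
\end{equation}
with $u^\circ\in Q_1$. The coefficients and $\norm{u^\circ}_{Q_1}$ are bounded by $C\norm u_F$.
\end{lem}

\begin{proof}
Let $L^0=-\Delta+y^2-\lambda$, with form domain $Q^0$. After a Fourier transform in $x$ and an expansion in the $\phi_m$, the operator $e^{\pm x}L^0e^{\mp x}$ is multiplication by $(\xi\pm i)^2+2(m-n)$. The modulus of this symbol is comparable to $1+\xi^2+m$. Hence $L^0$ has bounded inverses $R^\pm:e^{\mp x}(Q^0)'\to e^{\mp x}Q^0$.

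For $m>n$ the two inverses have the same kernel. For $m\le n$, $R^+$ integrates the equation from $+\infty$ and $R^-$ from $-\infty$. So, if $g\in e^{-x}(Q^0)'$ is supported in $x>0$ and has Hermite coefficients $g_m$,
\begin{equation}\label{residue}
R^-g-R^+g=-\phi_n\int(x-x')g_n(x')\,dx'-\sum_{m<n}\phi_m\int\frac{\sin k_m(x-x')}{k_m}\,g_m(x')\,dx' .
\end{equation}

Put $\chi_0=1-\sum_{j\ge1}\chi_j$ and choose cutoffs $\tilde\chi_j$ equal to $1$ on the support of $\chi_j$. For $j\ge1$ we take $\tilde\chi_j$ supported in $\cone_j(3\rho)$, and we take $\tilde\chi_0=0$ in the sets $\cone_j(\rho/2)\cap\{r>3\}$. For $j\ge1$ let $R_j$ be $R^+$ in the coordinates $(x_j,y_j)$. Let $R_0=(L+\mu)^{-1}:Q_1'\to Q_1$, which exists for large $\mu$ by the Lax--Milgram lemma.

Then $\sum_{j\ge0}\tilde\chi_jR_j\chi_j$ and $\sum_{j\ge0}\chi_jR_j\tilde\chi_j$ invert $L$ on the right and on the left, up to terms containing $[L,\tilde\chi_j]$ or $\mu\tilde\chi_0$. These operators have order at most one, and their coefficients are bounded and supported where $1+V\ge cr^2$. Multiplication by such a coefficient is compact from $Q$ to $L^2$, and from $L^2$ to $Q'$. Therefore $L$ is Fredholm.

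Let $u$ be a solution. The function $g=[L,\chi_j]u$ is supported in $F\cap\cone_j(2\rho)$, and $\norm{e^{x_j}g}\le C\norm u_F$. We have $\chi_ju=R^-g$. We insert \eqref{residue} and multiply by $\tilde\chi_j$. In front of the terms coming from the right-hand side of \eqref{residue} we can replace $\tilde\chi_j$ by $\chi_j$, since the difference has Gaussian decay. Finally $\norm{\chi_0u}_{Q_1}\le C\norm u_F$. Uniqueness holds because no nonzero combination of the explicit terms is in $L^2$.
\end{proof}

We call $(a,b,c^+,c^-)\in\C^{2N(n+1)}$ the \emph{data} of $u$, and denote by $\Lambda$ the space of the data of all solutions. A \emph{threshold solution} is a solution with $b=0$ and $c^\pm=0$. Equivalently, $u-\sum a_j\chi_j\phi_n(y_j)\in L^2$ for some $a$; the case $a=0$ is allowed. We put
\begin{equation}\label{Y}
Y=\{a\in\C^N:(a,0,0,0)\in\Lambda\}.
\end{equation}

For two functions of the form \eqref{expansion}, Green's formula gives
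\[
\omega(u,\tilde u):=\scal{Lu}{\tilde u}-\scal u{L\tilde u}=\scal a{\tilde b}-\scal b{\tilde a}+i\scal{c^+}{\tilde c^+}-i\scal{c^-}{\tilde c^-}.
\]

\begin{prop}\label{scattering}
The space $\Lambda$ equals its own $\omega$-orthogonal complement. For every $b\in Y^\perp$ and every $c^-$ there are unique $a\in Y^\perp$ and $c^+$ with $(a,b,c^+,c^-)\in\Lambda$. They depend linearly on $(b,c^-)$, and
\[
c^+=Sc^-+Tb
\]
with $S$ unitary.
\end{prop}

\begin{proof}
Given data, let $u$ be the function \eqref{expansion} with $u^\circ=0$. The data belong to $\Lambda$ if and only if $Lu\in L(Q_1)$. This range is closed, so the condition is that $\scal{Lu}{\tilde u}=\omega(u,\tilde u)$ vanish for all solutions $\tilde u$. This proves the first statement, and gives $\dim\Lambda=N(n+1)$.

If an element of $\Lambda$ has $b=0$, then $\omega(u,u)=0$ gives $|c^+|=|c^-|$. Hence the map from $\Lambda$ to the pairs $(b,c^-)$ has kernel $Y$. Its range lies in $Y^\perp\times\C^{Nn}$ by $\omega$-orthogonality, and equals this space by a count of dimensions. The remaining statements follow.
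\end{proof}

\begin{rem}\label{deadend}
For a single ray the squared distance is $y^2+x_-^2$, where $x_-=\max(-x,0)$, and there is no nonzero threshold solution. Indeed, the Hermite coefficients satisfy $u_m''=(x_-^2+2(m-n))u_m$ and are square integrable on $x<0$. For $m\ge n$, $|u_m|^2$ is convex and bounded at $+\infty$, hence zero. For $m<n$, $u_m$ is trigonometric and square integrable on $x>0$, hence zero.
\end{rem}

\bigskip
\noindent\textbf{III. CONVERGENCE ON THE WHOLE GRAPH}
\medskip

Let $\Gamma\subset\R^2$ be a finite union of segments and half-lines, which meet only at their endpoints, the vertices. An edge $e$ has length $\ell_e\le\infty$, a longitudinal coordinate $x_e$, and a transverse coordinate $y_e$ whose sign is fixed once and for all. If $v$ is an endpoint of $e$, $x_{ve}$ is the longitudinal coordinate measured from $v$ into $e$.

Prolonging the edges at $v$ gives a star. We apply section II to the squared distance from it, with coordinates $(x_{ve},y_e)$, and obtain $\Lambda_v$, $Y_v$, $S_v$ and $T_v$. For $f\in H^2:=\bigoplus_eH^2(0,\ell_e)$, let $f(v)$ and $f'(v)$ be the vectors of the values of $f_e$ and of $df_e/dx_{ve}$ at $v$. The limit Hamiltonian is
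\begin{equation}\label{K}
Kf=-\tfrac12f'',\qquad D(K)=\{f\in H^2:\ f(v)\in Y_v,\ f'(v)\in Y_v^\perp\text{ for all }v\}.
\end{equation}
It is the self-adjoint operator of the form $\frac12\norm{f'}^2$ with the constraints $f(v)\in Y_v$. The Dirichlet condition corresponds to $Y_v=\{0\}$.

We put $h=\eps^{1/2}$, $\phi_m^h(y)=h^{-1/2}\phi_m(y/h)$ and
\[
\widetilde H(\eps)=\widehat H(\eps)-\frac{n+1/2}{\eps},\qquad J_\eps f=\sum_ef_e(x_e)\phi_n^h(y_e),
\]
where $f_e$ is extended by zero. The operators $J_\eps:L^2(\Gamma)\to L^2(\R^2)$ are uniformly bounded. Since different terms concentrate on different edges, $\scal{J_\eps f}{J_\eps g}\to\scal fg$.

\begin{theo}\label{main}
For every $\Gamma$ and $n$ there are a constant $C$ and a function $M:[1,\infty)\to[1,\infty]$ such that, for $f\in D(K^2)$, $t\in\R$ and $0<\eps\le1$,
\begin{equation}\label{rate}
\norm{e^{-it\widetilde H(\eps)}J_\eps f-J_\eps e^{-itK}f}\le C\eps^{1/4}M(\eps^{-1/2})^{1/2}(1+|t|)\norm{(1+K)^2f}.
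\end{equation}
If $n=0$, or if all edges are infinite, then $M\equiv1$. In all cases
\begin{equation}\label{weak}
\big|\{s\in[R,R+1]:M(s)>\mu\}\big|\le C/\mu\qquad(R\ge1,\ \mu>0).
\end{equation}
\end{theo}

\begin{cor}\label{strong}
The set $\mathcal E=\{s\ge1:M(s)>s^{1/2}\}$ meets $[R,R+1]$ in measure $O(R^{-1/2})$. It is empty if $n=0$ or if all edges are infinite. For every $f\in L^2(\Gamma)$, the left-hand side of \eqref{rate} tends to zero, locally uniformly in $t$, as $\eps\to0$ with $\eps^{-1/2}\notin\mathcal E$.
\end{cor}

The corollary follows from \eqref{rate}, \eqref{weak} and the density of $D(K^2)$.

\begin{rem}
By \eqref{weak}, $\int_R^{R+1}M^{1/2}ds\le C$, so the rate $\eps^{1/4}$ always holds on average. The initial states of Dell'Antonio and Tenuta (2006) are the $J_\eps f$ with $f$ smooth and compactly supported in one edge. Such $f$ belong to $D(K^2)$.
\end{rem}

The proof rests on a gluing lemma. We write $A=2\widetilde H(\eps)=-\Delta+h^{-4}d_\Gamma^2-h^{-2}\lambda$. Choose $r_0$ such that the discs of radius $4r_0$ about the vertices are disjoint, and $d_\Gamma$ equals the distance from the corresponding star in each of them. Let $\eta$ be smooth, with $\eta=1$ on $[0,r_0]$ and $\eta=0$ on $[2r_0,\infty)$.

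The amplitudes of the fast waves are vectors $\gamma=(\gamma_{vem})$, where $v$ is an endpoint of $e$ and $m<n$. We write $\gamma_\infty$ for the components on infinite edges. If $e$ is finite, with endpoints $v$ and $v'$, we set
\[
(D(s)\gamma)_{vem}=e^{ik_m\ell_es}\gamma_{v'em}.
\]
If $e$ is infinite, we set $(D(s)\gamma)_{vem}=0$. When $\gamma^-=D(1/h)\gamma^+$, the function
\[
w_{em}=(2k_m)^{-1/2}\big(\gamma^+_{vem}e^{ik_mx_{ve}/h}+\gamma^-_{vem}e^{-ik_mx_{ve}/h}\big)
\]
is the same for both endpoints of a finite edge. On an infinite edge we include in $w_{em}$ the factor $\eta(hx_{ve})$. We extend $w_{em}$ by zero outside the edge and put $\Xi=\sum_{e,m}w_{em}\phi_m^h(y_e)$. Then
\begin{equation}\label{Xi}
\norm\Xi\le C|\gamma^+|+Ch^{-1/2}|\gamma^+_\infty|.
\end{equation}

\begin{lem}\label{gluing}
Let $h$ be small, $g\in H^2$ and $\gamma^-=D(1/h)\gamma^+$. Suppose that $(g(v),hg'(v),\gamma_v^+,\gamma_v^-)\in\Lambda_v$ for all $v$. Then there is $\Psi\in D(A)$, depending linearly on $(g,\gamma^+)$, such that
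\begin{align}
\norm{\Psi-J_\eps g-\Xi}&\le Ch^{1/2}\big(\norm g_{H^2}+|\gamma^+|\big),\label{glue1}\\
\norm{A\Psi+J_\eps g''}&\le Ch^{1/2}\big(\norm g_{H^3}+|\gamma^+|\big)+Ch^{-1/2}|\gamma_\infty^+|.\label{glue2}
\end{align}
\end{lem}

\begin{proof}
Let $U_v$ be a solution with the given data, selected by a fixed linear map on $\Lambda_v$, and let $U_v^\circ$ be its remainder in \eqref{expansion}. For $q\in\R^2$ put $\zeta_v(q)=\eta(|q-v|)$. In the strip $0<x_e<\ell_e$ define
\begin{gather*}
P_e=g_e\phi_n^h(y_e)+\sum_{m<n}w_{em}\phi_m^h(y_e),\\
\Theta_e=\sum_{v\in e}\zeta_v\,\chi_{ve}\Big(\frac{q-v}h\Big)+\Big(1-\sum_{v\in e}\zeta_v\Big)\eta(l|y_e|),
\end{gather*}
where $\chi_{ve}$ are the cutoffs of the star at $v$. We fix $l$ so large that $\Theta_e$, extended by zero, is smooth and $d_\Gamma=|y_e|$ on its support. We set
\[
\Psi=\sum_e\Theta_eP_e+h^{-1/2}\sum_v\zeta_v\,U_v^\circ\Big(\frac{q-v}h\Big).
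\]

Within distance $r_0$ of an endpoint $v$, $1-\Theta_e$ is supported in $x_{ve}\le2h+|y_e|/\sin\rho$. In the rest of the strip it is supported in $|y_e|\ge c$. Hence, for a function $p$ on the edge,
\begin{equation}\label{cut}
\norm{(1-\Theta_e)p\,\phi_m^h}\le Ch^{1/2}\norm p_{L^\infty}+Ce^{-c/h}\norm p_{L^2}.
\end{equation}
Since $\norm{h^{-1/2}U_v^\circ(\cdot/h)}=h^{1/2}\norm{U_v^\circ}$, we obtain \eqref{glue1}.

In the disc $|q-v|<r_0$ the choice of the data gives
\[
\Psi=h^{-1/2}U_v\Big(\frac{q-v}h\Big)+\sum_{e\ni v}\Theta_e\,p_e\,\phi_n^h(y_e),\qquad p_e=g_e-g_e(v)-x_{ve}g_e'(v).
\]
The first term is annihilated by $A$. Each of the others contributes $-\Theta_eg_e''\phi_n^h-[\Delta,\Theta_e]p_e\phi_n^h$. We have $|p_e|\le Cx_{ve}^2\norm g_{H^3}$ and $|p_e'|\le Cx_{ve}\norm g_{H^3}$. So the commutator is bounded by $h^{-1/2}\norm g_{H^3}$ times a fixed Gaussian in $(q-v)/h$, and its norm is at most $Ch^{1/2}\norm g_{H^3}$.

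Outside these discs, write $A\Psi$ as $\sum_e\Theta_eAP_e$ plus a remainder. The remainder consists of the terms $[\Delta,\Theta_e]P_e$, which are supported in $|y_e|\ge c$, and of terms containing $U_v^\circ$, $\nabla U_v^\circ$ or $LU_v^\circ$ at distance at least $r_0/h$ from the origin. Here $U_v^\circ\in Q_1$, and $LU_v^\circ$ has Gaussian decay by \eqref{expansion}. So the remainder has norm at most $Ce^{-c/h}(\norm g_{H^2}+|\gamma^+|)$.

On the support of $\Theta_e$,
\[
AP_e=-g_e''\phi_n^h-\sum_{m<n}(w_{em}''+h^{-2}k_m^2w_{em})\phi_m^h .
\]
The bracket vanishes on finite edges. On an infinite edge it is bounded by $C|\gamma^+_\infty|$ and supported in an interval of length $r_0/h$. With \eqref{cut} this gives \eqref{glue2}. Finally $\Psi$ is in the form domain of $A$ and $A\Psi\in L^2$, so $\Psi\in D(A)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Let $S=\bigoplus S_v$, $T=\bigoplus T_v$ and
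\[
G(s)=(1-SD(s))^{-1},\qquad M(s)=\max(1,\norm{G(s)}),
\]
with $M=\infty$ where the inverse does not exist. If all edges are infinite, $D=0$ and $M=1$. If $n=0$ there are no fast waves and we take $M=1$.

We prove \eqref{weak} by the classical argument for Kolmogorov's inequality (see Katznelson (1976)). For $\Im s\ge0$ we have $\norm{SD(s)}\le e^{-c\Im s}$. Thus $G$ is meromorphic in $\C$, holomorphic for $\Im s>0$, and bounded on the line $\Im s=1$. For a unit vector $\xi$, the function $p(s)=\scal\xi{G(s)\xi}$ has $\Re p\ge0$ in the upper half-plane. The harmonic function $\Re\frac p{p+\mu}$ therefore lies between $0$ and $1$. It is at least $1/2$ where $|p|\ge\mu$, and at most $C/\mu$ at $s=R+i$. Poisson's formula at $R+i$ gives \eqref{weak} with $|p|$ in place of $M$. By polarization the same holds for every entry of $G$, hence for $M$.

Write now $M=M(1/h)$. We may assume that $h$ is small and $hM\le1$, since otherwise \eqref{rate} is trivial. Given $f\in D(K)$, let $b=(f'(v))_v$ and
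\[
c^+=G(1/h)Tb,\qquad c^-=D(1/h)c^+ .
\]
Then $c^+=Sc^-+Tb$. By proposition \ref{scattering} there are $a_v\in Y_v^\perp$ with $(a_v,f'(v),c_v^+,c_v^-)\in\Lambda_v$, and $|a|+|c^+|\le CM|b|$. On the infinite edges the unitarity of $S$ gives a better bound:
\[
|c^+_\infty|^2=|c^+|^2-|c^-|^2=|c^+|^2-|c^+-Tb|^2\le CM|b|^2 .
\]
We apply lemma \ref{gluing} with $\gamma^\pm=hc^\pm$ and $g_e=f_e+h\sum_{v\in e}a_{ve}\eta(x_{ve})$. The data at $v$ are
\[
(f(v),0,0,0)+h\,(a_v,f'(v),c_v^+,c_v^-),
\]
and they belong to $\Lambda_v$ because $f(v)\in Y_v$. Using \eqref{Xi}, we obtain a linear map $f\mapsto\Psi f$ on $D(K)$ with
\[
\norm{\Psi f-J_\eps f}\le C(hM)^{1/2}\norm f_{H^2},\qquad \norm{\widetilde H(\eps)\Psi f-J_\eps Kf}\le C(hM)^{1/2}\norm f_{H^3}.
\]
For $f\in D(K^2)$ we apply the first estimate to $Kf$ and get
\[
\norm{(\widetilde H(\eps)\Psi-\Psi K)f}\le C(hM)^{1/2}\norm{(1+K)^2f}.
\]
The right-hand side is invariant under $e^{-itK}$, so it bounds the time derivative of $e^{it\widetilde H(\eps)}\Psi e^{-itK}f$. We integrate, and replace $\Psi$ by $J_\eps$ at times $0$ and $t$. This gives \eqref{rate}.
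\end{proof}

\bigskip
\noindent\textbf{IV. A GRAPH WITH GENERIC ANGLES}
\medskip

Up to a rotation, a star is given by the angles $\alpha_1,\dots,\alpha_N>0$ between consecutive rays, with $\sum\alpha_j=2\pi$. Graphs of a given combinatorial type are parametrized by the positions of the vertices and the directions of the infinite edges. ``Almost every'' refers to Lebesgue measure in these parameters.

\begin{theo}\label{generic}
Let $N\ge2$, $n\ge0$, and let $V$ be the squared distance from the star. In each component of the set $\{\alpha_j\ne\pi\text{ for all }j\}$, the angles which admit a nonzero threshold solution form a proper real analytic subset.

Consequently, for almost every graph and all $n$, the operator $K$ of theorem \ref{main} has Dirichlet conditions at every vertex.
\end{theo}

\begin{rem}
The theorem does not decide the case of a prescribed angle, such as $2\pi/3$. Some angles must be excluded, since for two opposite rays $\phi_n(y)$ is a threshold solution.
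\end{rem}

We argue by induction on $N$, splitting one ray into two. To avoid the straight line as a starting point, we use two families of potentials. Let $\delta(\theta)$ be the angular distance from the nearest ray.
\begin{itemize}
\item Family I: $V=r^2\sin^2\delta(\theta)$, with $N\ge2$ and arbitrary angles.
\item Family II: $V=r^2\sin^2\min(\delta(\theta),\pi/2)$, with $N\ge1$ and $\alpha_1>\pi$.
\end{itemize}
Both satisfy the assumptions of section II, and for each $N$ their parameter sets are convex. The squared distance belongs to family I if all $\alpha_j<\pi$. It belongs to family II, after renumbering, if some $\alpha_j>\pi$.

If $\Phi$ is a bi-Lipschitz map of the plane, then $Lu=0$ if and only if $u\circ\Phi$ satisfies \eqref{div} with
\begin{equation}\label{pullback}
B=|\det D\Phi|\,(D\Phi)^{-1}(D\Phi)^{-T},\qquad W=|\det D\Phi|\,(V\circ\Phi-\lambda).
\end{equation}

\begin{lem}\label{analytic}
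In each family, the angles which admit a nonzero threshold solution are locally the common zeros of finitely many real analytic functions.
\end{lem}

\begin{proof}
Consider the directions of the rays and those at which the formula for $V$ changes. They are distinct, and they are affine functions $\vartheta_i(\alpha)$. For $\alpha$ near a given $\alpha^0$ let $\Phi_\alpha$ preserve $r$ and send $\theta$ to
\[
\theta+\sum_i\big(\vartheta_i(\alpha)-\vartheta_i(\alpha^0)\big)\eta_i(\theta).
\]
Here the $\eta_i$ are smooth, have disjoint supports, and equal $1$ near $\vartheta_i(\alpha^0)$. For $\rho$ small, $\Phi_\alpha$ is a rotation in each cone $\cone_j(4\rho)$, and there the coefficients \eqref{pullback} do not depend on $\alpha$. Elsewhere $B$ and $W/(1+r^2)$ are analytic in $\alpha$ with values in $L^\infty$.

We obtain an analytic family of bounded operators
\begin{equation}\label{family}
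L_\alpha:Q_1\oplus\operatorname{span}\{\chi_j\phi_n(y_j)\}\to Q_1',
\end{equation}
whose kernels correspond to the threshold solutions. By lemma \ref{fredholm}, $L_{\alpha^0}$ is Fredholm. The Schur complement with respect to its kernel and cokernel is a finite matrix, analytic in $\alpha$, whose kernel is isomorphic to that of $L_\alpha$. This kernel is nonzero exactly when certain minors vanish.
\end{proof}

It is therefore enough to find, in each family and for each $N$, one star without nonzero threshold solutions.

\begin{lem}\label{splitting}
Let $\Sigma_0$ be a star of one of the two families without nonzero threshold solutions, with $\theta_1=0$. Let $\Sigma_\beta$ be the star of the same family in which the first ray is replaced by two rays with angles $\pm\beta$. Then there are arbitrarily small $\beta>0$ for which $\Sigma_\beta$ has no nonzero threshold solution.
\end{lem}

\begin{proof}
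Suppose that for every small $\beta$ there is a nonzero threshold solution. We may take it real. Below, $\cone_j$, $\tau$, $\chi_j$ and $F$ refer to $\Sigma_0$, $(x,y)=(x_1,y_1)$, and the constants do not depend on $\beta$.

\emph{Step 1: comparison of two angles.} Fix a small $\beta$. In the upper half-plane let $(x',y')$ be the coordinates of the ray with angle $\beta$, and in the lower half-plane their mirror images. Put
\[
\partial=\partial/\partial x'=\cos\beta\,\partial_x+\sin\beta\,\operatorname{sgn}(y)\,\partial_y .
\]
For $1\le\kappa\le1+\beta$ define $\beta_\kappa$ by $\kappa\tan\beta_\kappa=\tan\beta$. Let $\Phi^0_\kappa$ send the point with coordinates $(x',y')$ to the point of the same half-plane with coordinates $(\kappa x',y')$ relative to $\Sigma_{\beta_\kappa}$. The $x$-axis is $y'=-x'\tan\beta$ and is mapped to itself, so $\Phi_\kappa^0$ is well defined and continuous.

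Let $\Phi_\kappa=\mathrm{id}+\vartheta(\theta)(\Phi_\kappa^0-\mathrm{id})$, where $\vartheta$ is smooth, equals $1$ in $\cone_1(\rho)$ and is supported in $\cone_1(2\rho)$. Then $\Phi_1=\mathrm{id}$ and $|\partial_\kappa D\Phi_\kappa|\le C$, so $\Phi_\kappa$ is bi-Lipschitz. Let $u_\kappa$ be the threshold solution of $\Sigma_{\beta_\kappa}$ composed with $\Phi_\kappa$.

The coefficients $B_\kappa$, $W_\kappa$ in \eqref{pullback} satisfy the assumptions of lemma \ref{agmon} uniformly. Moreover $B_\kappa$ and $W_\kappa/(1+r^2)$ are uniformly Lipschitz in $\kappa$. In $\cone_j(2\rho)$, $j\ne1$, they are $1$ and $y_j^2-\lambda$. In $\cone_1(\rho)$, in the coordinates $(x',y')$,
\[
B_\kappa=\operatorname{diag}(\kappa^{-1},\kappa),\qquad W_\kappa=\kappa(y'^2-\lambda).
\]

Let $\nu\ne\kappa$ be a second value of the parameter, and put $p=1+(\nu/\kappa-1)\chi_1$. We test the equation of $u_\kappa$ with $\zeta p\,u_\nu$ and that of $u_\nu$ with $\zeta u_\kappa$, where $\zeta$ is a radial cutoff at distance $R$. The terms containing $\nabla\zeta$ vanish as $R\to\infty$. Indeed, up to exponentially decaying terms, the two functions are multiples of $\phi_n$ along each ray of $\Sigma_\beta$, and the transverse derivative of $\zeta$ is at most $C/R^2$ times the distance from the ray. Subtracting the two identities we get
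\begin{equation}\label{twoangles}
\int(pB_\kappa-B_\nu)\nabla u_\kappa\cdot\nabla u_\nu+(pW_\kappa-W_\nu)u_\kappa u_\nu+u_\nu B_\kappa\nabla u_\kappa\cdot\nabla p=0 .
\end{equation}
On $\cone:=\cone_1(\rho)\cap\{r>2\}$ the integrand equals $\frac{\nu^2-\kappa^2}{\kappa^2\nu}\,\partial u_\kappa\,\partial u_\nu$. It vanishes outside $\cone\cup F$, and its integral over $F$ is at most $C|\kappa-\nu|\,\norm{u_\kappa}_F\norm{u_\nu}_F$ in modulus. Hence
\begin{equation}\label{almostorth}
\Big|\int_\cone\partial u_\kappa\,\partial u_\nu\Big|\le C\norm{u_\kappa}_F\norm{u_\nu}_F .
\end{equation}

The norm $(\norm{\partial u}^2_{L^2(\cone)}+\norm u_F^2)^{1/2}$ is finite on each $u_\kappa$. It is nonzero, because otherwise $u_\kappa$ would vanish on $F$, and hence everywhere by unique continuation. We normalize the $u_\kappa$ in this norm. There are uncountably many of them, and the norm is that of a separable space, so two of them are at distance less than $1/4$. For this pair \eqref{almostorth} gives
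\[
1=\norm{\partial u_\kappa}_{L^2(\cone)}^2+\norm{u_\kappa}_F^2\le\tfrac14+(C+1)\norm{u_\kappa}_F .
\]
So, for every small $\beta$, one of the functions $u_\kappa$, which we call $v_\beta$, satisfies
\begin{equation}\label{key}
\norm{\partial v_\beta}_{L^2(\cone)}\le C\norm{v_\beta}_F .
\end{equation}

\emph{Step 2: the limit $\beta\to0$.} We now normalize by $\norm{e^{-\tau}v_\beta}=1$. Lemma \ref{agmon} gives $\norm{v_\beta}_F\le C$. Therefore
\begin{equation}\label{long}
\norm{\partial(\chi_1v_\beta)}\le C,\qquad \norm{\partial_{x_j}(\chi_jv_\beta)}\le C\quad(j\ne1).
\end{equation}
The first bound follows from \eqref{key}. The second follows from \eqref{residue}, as in lemma \ref{fredholm}, because the only explicit term on the $j$-th ray is $a_j\phi_n$.

A function $g$ vanishing for $x<0$ satisfies $\norm{e^{-x/2}g}\le2\norm{e^{-x/2}\partial_xg}$. We apply this to each $\chi_jv_\beta$ in the variable $x_j$. Since $|\partial_xg-\partial g|\le C\beta|\nabla g|$, \eqref{long} and lemma \ref{agmon} give
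\[
\norm{e^{-\tau/2}v_\beta}\le C+C\beta\norm{e^{-\tau/2}v_\beta}.
\]
The left-hand side is finite, so it is bounded as $\beta\to0$. By lemma \ref{agmon}, so is $\norm{e^{-\tau/2}\nabla v_\beta}$.

Along a subsequence, $v_\beta\to v$ weakly in $H^1_{\rm loc}$ and $e^{-\tau}v_\beta\to e^{-\tau}v$ in $L^2$. The coefficients converge locally uniformly to those of $\Sigma_0$, so $v$ is a nonzero solution for $\Sigma_0$. By \eqref{long}, $\partial_{x_j}(\chi_jv)\in L^2$ for every $j$. This forces $b=0$ and $c^\pm=0$ in \eqref{expansion}, contrary to the assumption on $\Sigma_0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{generic}]
In family II the induction starts at $N=1$, by remark \ref{deadend}.

In family I it starts at $N=2$. Take rays with angles $\pm\beta$, so that $V=y'^2$ in the whole plane, and suppose that every small $\beta$ admits a nonzero threshold solution. We can repeat step 1 with $\Phi_\kappa=\Phi_\kappa^0$ and $p=\nu/\kappa$. Then \eqref{twoangles} says that the functions $\partial u_\kappa$ are mutually orthogonal in $L^2(\R^2)$, so one of them vanishes. The corresponding solution equals $a_\pm\phi_n(y')$ in the two half-planes. Its continuity across the $x$-axis gives $a_+=a_-$, and the continuity of its normal derivative gives $a_+=-a_-$. This is a contradiction.

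Lemmas \ref{splitting} and \ref{analytic} now give the first statement. A proper analytic subset of a connected open set has measure zero, and so does the union of these sets over $n$. The directions of the edges at a given vertex can be varied independently by moving the other endpoints or turning the infinite edges. So the graphs for which some $Y_v$ is nonzero for some $n$ form a null set.
\end{proof}

\bigskip
\noindent\textbf{V. EXCEPTIONAL GRAPHS WITH TWO EDGES}
\medskip

Consider two rays at an angle $\alpha=2\beta\in(0,\pi)$, with $V$ the squared distance. We take their coordinates to be mirror images of each other. The axis of symmetry bounds a half-plane which, in the coordinates of the ray it contains, is
\[
\Omega_\beta=\{y<x\tan\beta\},\qquad\text{with }V=y^2+x_-^2\text{ in }\Omega_\beta .
\]
Even solutions satisfy the Neumann condition on $\partial\Omega_\beta$, and odd solutions the Dirichlet condition.

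\begin{theo}\label{transparent}
Let $n=0$ and let $\Gamma$ consist of two half-lines at an angle $\alpha$. There is an infinite set $\mathcal A\subset(0,\pi)$, which accumulates at $0$ and at no point of $(0,\pi)$, with the following property. For $\alpha\notin\mathcal A$, $K$ has Dirichlet conditions at the vertex. For $\alpha\in\mathcal A$, $K$ is the free Hamiltonian on the line.
\end{theo}

\begin{proof}
\emph{Step 1: odd threshold solutions vanish.} Extend such a solution by zero outside $\Omega_\beta$, and test the equation with $\zeta^2u$, where $\zeta$ is a cutoff in $x$ at distance $R$. Since $-\partial_y^2+y^2\ge1$,
\[
\norm{\partial_x(\zeta u)}^2\le\norm{\zeta'u}^2=O(1/R).
\]
So $\partial_xu=0$, and $u=0$. Hence $Y$ is either $\{0\}$ or $\C(1,1)$, and in the second case \eqref{K} is the free Hamiltonian. Let $\mathcal A$ be the set where this case occurs. By theorem \ref{generic} it does not accumulate in $(0,\pi)$.

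\emph{Step 2: for small $\beta$ there is no nonzero solution in $L^2$.} Let $\mu_0(X)<\mu_1(X)<\dots$ be the Neumann eigenvalues of $-\partial_y^2+y^2$ on $(-\infty,X)$, for $0\le X\le\infty$. The identity
\begin{equation}\label{trial}
\int_{-\infty}^X\big(\phi_0'^2+(y^2-1)\phi_0^2\big)\,dy=-X\phi_0(X)^2
\end{equation}
shows that $\mu_0\le1$. The second eigenfunction has one zero $z$. If $z\ge2$, then $\mu_1\ge4$. If $z<2$, then $\mu_1$ is at least the lowest Dirichlet eigenvalue on $(-\infty,2)$, which exceeds $1$. So we can fix $0<\sigma\le1/2$ with $\mu_1(X)\ge1+4\sigma^2$ for all $X$.

Suppose that $u_i$ are nonzero real solutions in $L^2$, with $\beta_i\to0$. They are even, and belong to $Q_1$ by lemma \ref{fredholm}. Let $N_i(s)$ be the $L^2$ norm of $u_i$ in $\Omega_{\beta_i}\cap\{s<x<s+1\}$. Then $e^{\sigma s}N_i(s)$ is bounded on $\R$. Choose $s_i$ where it exceeds half its supremum, and normalize so that
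\[
N_i(s_i)=1,\qquad N_i(s_i+s)\le2e^{-\sigma s}\quad(s\in\R).
\]
Testing the equation with $u_i$ times the square of a cutoff in $x$, we bound the integral of $|\nabla u_i|^2+(y^2+x_-^2)u_i^2$ over the slab at $s_i+s$ by $Ce^{-2\sigma s}$. In particular $s_i$ is bounded below.

We translate by $s_i$ and pass to a subsequence with $s_i\to s_\infty\le\infty$ and $s_i\tan\beta_i\to X\in[0,\infty]$. The bounds give convergence in $L^2$ on every slab. The limit $u$ is a nonzero Neumann solution in $\{y<X\}$, whose norm on the slab at $s$ is at most $2e^{-\sigma s}$. Its coefficients in the transverse eigenbasis satisfy
\[
f_k''=\big(\mu_k(X)-1+(x+s_\infty)_-^2\big)f_k ,
\]
where the last term is absent if $s_\infty=\infty$.

For large $x$, $f_0$ is affine or trigonometric, so its decay implies $f_0=0$. Let $k\ge1$ and $f_k\ne0$. Then $f_k^2$ is convex and decays at $+\infty$, so $f_k$ has a fixed sign, say positive. Since $f_k''\ge4\sigma^2f_k$, the function $e^{-2\sigma x}(f_k'+2\sigma f_k)$ increases to $0$. Hence $f_k(x)\ge f_k(0)e^{-2\sigma x}$ for $x<0$, against the bound on the slabs. So $u=0$, a contradiction.

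\emph{Step 3: nonzero threshold solutions occur for arbitrarily small $\beta$.} Let $\mathcal N(\alpha)$ be the number of negative eigenvalues of $L$. The parametrix of lemma \ref{fredholm}, without weights, shows that the negative spectrum is discrete.

Take the functions $g(x)\phi_0(y)$ on $\Omega_\beta$, extended evenly, with $g$ supported in $1<x\tan\beta<2$. By \eqref{trial}, the form of $L$ on them is at most $2\int(|g'|^2-c|g|^2)\,dx$. Therefore $\mathcal N(\alpha)\to\infty$ as $\alpha\to0$.

Suppose that there is no nonzero threshold solution at $\alpha^0$. The proof of \eqref{expansion} shows that an eigenfunction with eigenvalue $-\kappa^2$, $0<\kappa<1/2$, has the form $u^\circ+\sum a_j\chi_je^{-\kappa x_j}\phi_0(y_j)$ with $u^\circ\in Q_1$. With $L_\alpha$ as in \eqref{family}, consider the operators
\[
(u^\circ,a)\mapsto\big(L_\alpha+\kappa^2|\det D\Phi_\alpha|\big)\Big(u^\circ+\sum_ja_j\chi_je^{-\kappa x_j}\phi_0(y_j)\Big)\in Q_1' .
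\]
They are norm continuous in $(\alpha,\kappa)$. At $(\alpha^0,0)$ the operator is injective with closed range, so it is injective nearby. Thus, for $\alpha$ near $\alpha^0$, $L$ has no eigenvalue in a fixed interval $(-\kappa_0^2,0)$. The min-max values are continuous in $\alpha$ by \eqref{pullback}, so $\mathcal N$ is finite and constant near $\alpha^0$.

It follows that no interval $(0,\alpha')$ is free of nonzero threshold solutions. For small angles these have $a\ne0$ by step 2. So $\mathcal A$ accumulates at $0$.
\end{proof}

We now show that the set $\mathcal E$ of corollary \ref{strong} is needed. We first check that a corner does couple different modes.

\begin{lem}\label{coupling}
Let $n=1$. If $\alpha<\pi$ is close enough to $\pi$, there is a real even solution with $a=(1,1)$ and $b=0$.
\end{lem}

\begin{proof}
We claim that, for such $\alpha$, an even solution with $c^\pm=0$ is zero. Otherwise take a sequence of such solutions, with $t=\cot\beta\to0$ and $\norm{e^{-\tau}u}=1$. The bounds of lemmas \ref{agmon} and \ref{fredholm} are uniform for $\alpha$ near $\pi$. So a subsequence converges, weakly in $H^1_{\rm loc}$, to a nonzero even solution with $c^\pm=0$ for $V=y^2$. By separation of variables the limit is $a_0\phi_1(y)$, with $a_0\ne0$.

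The function $v=\cos(\sqrt2x)\phi_0(y)$ satisfies $-\Delta v+(y^2-3)v=0$. In Green's formula for $u$ and $v$ in $\Omega_\beta$ there is no term at infinity, because $\phi_0\perp\phi_1$. Since $x_-\le t|y|$ in $\Omega_\beta$,
\[
-\int_{\partial\Omega_\beta}u\,\partial_\nu v\,ds=\int_{\Omega_\beta}x_-^2uv=O(t^2).
\]
On the boundary $x=ty$ we have
\[
\partial_\nu v\,ds=(-\partial_xv+t\partial_yv)\,dy=\big(ty+O(t^3|y|^3)\big)\phi_0(y)\,dy .
\]
The traces of $e^{-r}u$ on the boundary are bounded in $L^2$ and converge weakly. Dividing by $t$ we obtain $a_0\int y\phi_0\phi_1\,dy=0$, which is false. This proves the claim.

The even data form a space of dimension four, and by proposition \ref{scattering} those of solutions form a subspace $\Lambda_{\rm ev}$ of dimension two. By the claim, $(c^+,c^-)$ takes all even values on $\Lambda_{\rm ev}$. An element of $\Lambda_{\rm ev}$ with $a=b=0$ is $\omega$-orthogonal to $\Lambda_{\rm ev}$, hence has $c^\pm=0$. So $(a,b)$ also takes all even values. We choose $a=(1,1)$, $b=0$, and take the real part of the solution.
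\end{proof}

\begin{theo}\label{nolimit}
Let $n=1$ and let $\Gamma$ consist of two segments of length $1$ meeting at an angle $\alpha$. Let $\alpha$ be as in lemma \ref{coupling} and outside the discrete exceptional set of theorem \ref{generic}. Let $f\ne0$ be smooth and compactly supported inside one edge, and put $\psi_t^\eps=e^{-it\widetilde H(\eps)}J_\eps f$. Then, for $t_0\ge4/\pi$, the family $J_\eps^*\psi_t^\eps$ has no weak$^*$ limit in $L^\infty((0,t_0),L^2(\Gamma))$ as $\eps\to0$.
\end{theo}

\begin{rem}
The components of $J_\eps^*\psi_t^\eps$ are the restrictions to the edges of the functions $s_j^n$ of Dell'Antonio and Tenuta (2006). So the passage to a subsequence in their theorem 2 is necessary for $n=1$. By corollary \ref{strong} it is not necessary on the edges for $n=0$.
\end{rem}

\begin{proof}
By the choice of $\alpha$ and remark \ref{deadend}, $K$ has Dirichlet conditions at all three vertices. By corollary \ref{strong}, a weak$^*$ limit could only be $f_t=e^{-itK}f$. Suppose that it exists. Since $\norm{\psi_t^\eps}$ and $\norm{J_\eps f_t}$ both tend to $\norm f$, expanding the square gives
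\begin{equation}\label{upgrade}
\int_0^{t_0}\norm{\psi_t^\eps-J_\eps f_t}^2dt\to0 .
\end{equation}

Let $x$ be the distance from the corner. At the corner we take the solution of lemma \ref{coupling}. Its fast part is $\varrho\cos(\sqrt2x+\delta_1)\phi_0$ on both rays, for some real $\varrho$ and $\delta_1$. The star of a free end has the solution $p(\xi)\phi_0(y)$, where $\xi$ is its longitudinal coordinate, $-p''+\xi_-^2p=2p$, and $p$ decays at $-\infty$. We normalize it by $p=\cos(\sqrt2\xi+\delta_2)$ for $\xi>0$.

Let $h\to0$ along the sequence
\[
\sqrt2/h+\delta_1+\delta_2=\pi l,\qquad l\in\mathbb N .
\]
Then $\cos(\sqrt2x/h+\delta_1)=(-1)^l\cos(\sqrt2(1-x)/h+\delta_2)$. So the fast waves match, that is $\gamma^-=D(1/h)\gamma^+$, if we use $(-1)^l\varrho\,p\,\phi_0$ at the free ends. Lemma \ref{gluing} applies with $g=\eta(x)$ on both edges. It gives a bounded sequence $\Psi\in D(A)$ with
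\[
\norm{\Psi-J_\eps g-\Xi}\to0,\qquad\norm{A\Psi+J_\eps g''}\to0 .
\]
Moreover $\scal\Xi{J_\eps f_t}\to0$, because $\phi_0\perp\phi_1$ and terms on different edges are asymptotically orthogonal.

By \eqref{upgrade} we can pass to the limit, in the sense of distributions, in the identity $i\frac d{dt}\scal\Psi{\psi_t^\eps}=\frac12\scal{A\Psi}{\psi_t^\eps}$. We find $\scal g{f_t''}=\scal{g''}{f_t}$ for $0<t<t_0$. Since $g=1$ near the corner and $g=0$ near the free ends, this means that $f_t'(0)=0$ on the edge which carries $f$. Writing $f=\sum_{j\ge1}\hat f_j\sin\pi jx$, we get
\[
\sum_{j\ge1}j\hat f_j\,e^{-i\pi^2j^2t/2}=0\qquad(0<t<t_0).
\]
The exponentials are orthogonal on $(0,4/\pi)$. Hence $f=0$, a contradiction.
\end{proof}

\bigskip
\footnotesize
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Agmon, S., ``Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations'' (Princeton University Press, Princeton, 1982).

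Albeverio, S., Cacciapuoti, C. and Finco, D., ``Coupling in the singular limit of thin quantum waveguides'', J. Math. Phys. {\bf 48}, 032103 (2007).

Bakharev, F. L. and Nazarov, S. A., ``Criteria for the absence and existence of bounded solutions at the threshold frequency in a junction of quantum waveguides'', St. Petersburg Math. J. {\bf 32}, 955--973 (2021).

Cacciapuoti, C. and Exner, P., ``Nontrivial edge coupling from a Dirichlet network squeezing: the case of a bent waveguide'', arXiv:0704.2912 (2007).

Chesnel, L. and Nazarov, S. A., ``Eigenvalue falls in thin broken quantum strips'', arXiv:2508.08403 (2025).

Dell'Antonio, G. and Costa, E., ``Effective Schr\"odinger dynamics on $\eps$-thin Dirichlet waveguides via quantum graphs I: star-shaped graphs'', arXiv:1004.4750 (2010).

Dell'Antonio, G. and Tenuta, L., ``Quantum graphs as holonomic constraints'', arXiv:math-ph/0603044 (2006).

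Grieser, D., ``Spectra of graph neighborhoods and scattering'', Proc. London Math. Soc. {\bf 97}, 718--752 (2008).

Katznelson, Y., ``An Introduction to Harmonic Analysis'', 2nd edition (Dover, New York, 1976).

Molchanov, S. and Vainberg, B., ``Scattering solutions in networks of thin fibers: small diameter asymptotics'', Commun. Math. Phys. {\bf 273}, 533--559 (2007).

Molchanov, S. and Vainberg, B., ``Laplace operator in networks of thin fibers: spectrum near the threshold'', in Stochastic Analysis in Mathematical Physics, 69--93 (World Scientific, 2008).

Nazarov, S. A. and Plamenevsky, B. A., ``Elliptic Problems in Domains with Piecewise Smooth Boundaries'' (de Gruyter, Berlin, 1994).

Pankrashkin, K., ``Eigenvalue inequalities and absence of threshold resonances for waveguide junctions'', J. Math. Anal. Appl. {\bf 449}, 907--925 (2017).

Pankrashkin, K., ``Non-resonant angles in a Robin eigenvalue problem'', arXiv:2610.13601 (2026).

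Richard, S. and Tiedra de Aldecoa, R., ``Resolvent expansions and continuity of the scattering matrix at embedded thresholds: the case of quantum waveguides'', arXiv:1402.0373 (2014).

\end{document}
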